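\documentclass[12pt]{amsart}

\title[Canonical frames of curves: a short proof]{A short construction of the canonical frame bundle for curves in generalized flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\om}{\omega}
\newcommand{\g}{\mathfrak g}
\newcommand{\pg}{\mathfrak p}
\newcommand{\sg}{\mathfrak s}
\newcommand{\nil}{\mathfrak n}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\RP}{\R\mathrm{P}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Doubrov and Zelenko on the canonical frame bundle of an integral curve of constant type in a generalized flag variety. Written in exponential coordinates, the normalization condition is a triangular system of equations, and substitution exhibits the bundle as a graph. No sequence of bundle reductions is needed, whether or not the normalization condition is invariant.
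\end{abstract}

\maketitle

\section{Introduction}
The subject of this note is the construction of moving frames for unparametrized curves in a generalized flag variety $G/P$. Doubrov and Zelenko~\cite{dz} proved that an integral curve of constant type has a canonical frame bundle, once a linear normalization condition $W$ is chosen. For invariant $W$ this bundle is principal and carries a Cartan connection. An invariant $W$ need not exist~\cite[Subsection~4.2]{dz}, so in general there is no structure group to work with.

The proofs known to us reach the canonical bundle through a chain of larger ones. In~\cite{dz} each bundle is cut out of the preceding one by a condition on its structure function. The companion paper~\cite{flags} works with quasi-principal bundles and Ehresmann connections on them. Doubrov, Machida and Morimoto~\cite{dmm} extend the reduction method to maps of filtered manifolds. The closest treatment to ours is that of Zelenko~\cite[Theorem~2.15]{zel}, for parametrized curves. He describes the canonical bundle as the union of the normal moving frames (see also~\cite{zl}), and obtains it from the bundles filled by the frames that are normal up to order $k=0,1,2,\dots$.

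We take the description by normal frames from~\cite{zel,zl}. We also borrow the device of solving a gauge equation degree by degree, familiar from the work of Drinfeld and Sokolov~\cite{ds}. What we add is Lemma~\ref{lem:main}: the coordinates of a normal frame fall into two groups, the first obeying an unconstrained first order ODE and the second being functions of the first and of the parameter. Thus the union of the normal frames is a graph, and its smoothness and its tangent spaces can be read off. Uniqueness and the invariant case are then deduced for the finished bundle, instead of being carried through an induction.

Our notation follows~\cite{dz}. The Lie algebra $\g=\sum_{i=-m}^m\g_i$ of $G$ is graded and semisimple, $P$ is a parabolic subgroup with Lie algebra $\pg=\sum_{i\ge0}\g_i$, and $\nil=\sum_{i>0}\g_i$. The elements of $P$ preserving the grading form a subgroup $G_0$. We write $\pi\colon G\to G/P$ for the projection, $o=\pi(e)$, and $\om$ for the left-invariant Maurer--Cartan form. For a curve $g(t)$ in $G$ we abbreviate $\om(g')$ to $g^{-1}g'$. Two textbook facts will be used.
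\begin{itemize}
\item[(a)] The map $G_0\times\nil\to P$, $(a,u)\mapsto a\exp u$, is a diffeomorphism~\cite[Theorem~3.1.3]{cs}.
\item[(b)] Orbits of Lie group actions are initial submanifolds~\cite[Theorem~5.14]{kms}. Thus a smooth curve contained in the orbit of a point $\ell$ is locally of the form $q(t).\ell$ with $q$ smooth.
\end{itemize}

Section~\ref{sec:2} states the theorem, and Section~\ref{sec:3} contains the whole proof. Section~\ref{sec:4} illustrates it on plane curves. In Section~\ref{sec:5} we extend it to parabolic geometries and compare it with the reduction method.

\section{Formulation of the main result}\label{sec:2}
Fix a non-zero $x\in\g_{-1}$, and regard it also as a vector in $T_o(G/P)=\g/\pg$. A curve $\gamma\subset G/P$ has \emph{type $x$} if each of its tangent lines is a $G$-translate of $\R x$. The model is the \emph{flat curve} $\gamma_0$, the closure of the trajectory $\exp(tx).o$. Its symmetry group $S$ has the Lie algebra $\sg=\sum_{k\ge-1}\sg_k$, where
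\begin{equation}\label{eq:s}
\sg_{-1}=\R x,\qquad \sg_k=\{u\in\g_k\mid [x,u]\in\sg_{k-1}\}\quad(k\ge0);
\end{equation}
see~\cite{dk}. Put $S^{(0)}=S\cap P$, $\sg^{(0)}=\sg\cap\pg$ and
\[
S_0=\{a\in G_0\mid \Ad a\,(x)\in\R x\}.
\]
The group $S_0$ has Lie algebra $\sg_0$. Its elements merely rescale the parameter of $\exp(tx).o$, so $S_0\subset S^{(0)}$.

A \emph{normalization condition} is a graded subspace $W=\sum_{k\ge0}W_k$ of $\pg$ such that
\begin{equation}\label{eq:W}
\g_k=\bigl(\sg_k+[x,\g_{k+1}]\bigr)\oplus W_k\qquad(k\ge0).
\end{equation}
In particular, $\sg\cap W=0$. For a subspace $U\subset\g$, let $\gr U$ be the span of the lowest non-zero homogeneous components of the elements of $U$. It has the same dimension as $U$.

\begin{dfn}
A subspace $U\subset\g$ is \emph{$W$-normal} if $\gr U=\sg$ and $U$ meets $x+W$. A \emph{frame bundle} along $\gamma$ is a subbundle $E$ of $\pi^{-1}(\gamma)\to\gamma$, principal or not. It is \emph{$W$-normal} if $\om(T_pE)$ is $W$-normal for all $p\in E$.
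\end{dfn}

\begin{thm}[{Doubrov--Zelenko~\cite[Theorem~1]{dz}}]\label{thm:main}
Let $W$ be any normalization condition and let $\gamma$ be a curve of type $x$.
\begin{enumerate}
\item There is a unique maximal $W$-normal frame bundle $E$ along $\gamma$. Every $W$-normal frame bundle along $\gamma$ is an open subset of $E$.
\item If $W$ is $S^{(0)}$-invariant, then $E$ is a principal $S^{(0)}$-bundle and $\om|_E=\om_\sg+\om_W$, where the summands take values in $\sg$ and $W$. The form $\om_\sg$ is a flat Cartan connection on $\gamma$ with model $S/S^{(0)}$. The form $\om_W$ is $S^{(0)}$-equivariant and vertical, and it gives a fundamental set of differential invariants of $\gamma$.
\end{enumerate}
\end{thm}

\begin{rem}
As in~\cite{dz}, \emph{vertical} means zero on vectors tangent to the fibers. \emph{Fundamental} means that every absolute or relative differential invariant of $\gamma$ is expressed through $\om_W$ and its covariant derivatives with respect to $\om_\sg$. It includes the statement that $\om_W=0$ exactly when $\gamma$ is locally equivalent to $\exp(tx).o$.
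\end{rem}

\begin{rem}
Maximality is left implicit in~\cite{dz}. Uniqueness has to be understood in this way, because an open subbundle of a $W$-normal bundle is again $W$-normal. For instance, for an arc in $\RP^1=SL(2,\R)/P$ the bundle $E=\pi^{-1}(\gamma)$ has two components, and each of them is $W$-normal.
\end{rem}

\section{Canonical frame bundle}\label{sec:3}
\subsection{Normal lifts}\label{ss:lifts}
A \emph{lift} of $\gamma$ is a smooth curve $g(t)$ in $G$ such that $\pi(g(t))$ is a regular parametrization of an arc of $\gamma$. Call it \emph{normal} if
\[
g^{-1}g'\in\R x+W.
\]
This condition does not depend on the parameter, and by regularity the coefficient of $x$ never vanishes. We define
\[
E=\text{the union of all normal lifts of }\gamma.
\]

To describe $E$ we work near one point of $\gamma$. Two lifts over the same parametrized arc differ by a curve $q(t)$ in $P$, and
\begin{equation}\label{eq:gauge}
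(\sigma q)^{-1}(\sigma q)'=\Ad q^{-1}(\sigma^{-1}\sigma')+q^{-1}q'.
\end{equation}
Since $\gamma$ has type $x$, for any lift $\sigma$ the line spanned by $\sigma^{-1}\sigma'$ in $\g/\pg$ stays in the $P$-orbit of $\R x$. By~(b) we can therefore choose a lift $\sigma(t)$, $t\in I$, with
\[
A=\sigma^{-1}\sigma'\in\R x+\pg.
\]
By~(a), the stabilizer in $P$ of the line $\R x\subset\g/\pg$ is $S_0\exp\nil$. Choose complements $\g_k=\sg_k\oplus C_k$ for $k\ge1$. Then every normal lift over a subinterval of $I$ can be written uniquely as
\begin{equation}\label{eq:coord}
g=\sigma v_0\exp u,\qquad u=\sum_{k=1}^m(v_k+c_k),
\end{equation}
with smooth $v_0(t)\in S_0$, $v_k(t)\in\sg_k$ and $c_k(t)\in C_k$. Put $\dot v_0=v_0^{-1}v_0'$ and $\dot v_k=v_k'$ for $k\ge1$, so that $\dot v_k\in\sg_k$ for all $k$. Variables of index $m+1$ are zero.

\begin{lem}\label{lem:main}
There are smooth maps $f_k$ and $\phi_{k+1}$ on $I\times S_0\times\sg_1\times\dots\times\sg_m$, with values in $\sg_k$ and $C_{k+1}$ and depending only on the variables shown below, such that a lift~\eqref{eq:coord} is normal if and only if
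\begin{equation}\label{eq:system}
\dot v_k=f_k(t,v_0,\dots,v_{k+1}),\qquad c_{k+1}=\phi_{k+1}(t,v_0,\dots,v_k)
\end{equation}
for $k=0,\dots,m$.
\end{lem}

\begin{proof}
By~\eqref{eq:s} and~\eqref{eq:W}, the map $\ad x$ is injective on $C_{k+1}$ and
\begin{equation}\label{eq:split}
\g_k=\sg_k\oplus[x,C_{k+1}]\oplus W_k.
\end{equation}
By~\eqref{eq:gauge} and the formula for the derivative of $\exp$,
\begin{equation}\label{eq:mc}
g^{-1}g'=e^{-\ad u}\bigl(\Ad v_0^{-1}(A)+\dot v_0\bigr)
+\sum_{j\ge0}\frac{(-\ad u)^j}{(j+1)!}\,u'.
\end{equation}
The operator $\ad u$ raises degrees. So the component of degree $-1$ of~\eqref{eq:mc} is $\lambda x$ with $\lambda=\lambda(t,v_0)\ne0$, and the component of degree $k\ge0$ is
\begin{equation}\label{eq:degk}
\bigl(\dot v_k+\lambda[x,v_{k+1}]\bigr)+\lambda[x,c_{k+1}]+R_k,
\end{equation}
where $R_k$ is a smooth function of
\[
t;\quad v_0,\dots,v_k;\quad \dot v_0,\dots,\dot v_{k-1};\quad
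c_1,\dots,c_k;\quad c_1',\dots,c_k'.
\]
The lift is normal if and only if~\eqref{eq:degk} lies in $W_k$ for each $k$.

Suppose that the conditions of degree less than $k$ have been put in the form~\eqref{eq:system}; for $k=0$ there are none. They express $\dot v_0,\dots,\dot v_{k-1}$ through $t,v_0,\dots,v_k$, and they express $c_1,\dots,c_k$ through $t,v_0,\dots,v_{k-1}$. By the chain rule they also express $c_1',\dots,c_k'$ through $t,v_0,\dots,v_k$. After these substitutions $R_k$ is a smooth function of $t,v_0,\dots,v_k$ alone. Split this function by~\eqref{eq:split}:
\[
R_k\equiv\alpha+[x,\beta]\mod W_k,\qquad \alpha\in\sg_k,\quad\beta\in C_{k+1}.
\]
The expression in parentheses in~\eqref{eq:degk} lies in $\sg_k$. Hence, given the earlier conditions, the condition of degree $k$ is equivalent to
\[
\dot v_k=-\lambda[x,v_{k+1}]-\alpha,\qquad c_{k+1}=-\beta/\lambda,
\]
which has the form~\eqref{eq:system}.
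\end{proof}

\subsection{Existence and uniqueness}\label{ss:exist}
The equations $\dot v_k=f_k$ form a system of ODEs for $v=(v_0,\dots,v_m)$, and it has a local solution through every point $(t,v)$. So, by Lemma~\ref{lem:main}, the part of $E$ over $I$ is the graph
\[
c_k=\phi_k(t,v_0,\dots,v_{k-1}),\qquad k=1,\dots,m,
\]
in the coordinates~\eqref{eq:coord}. Thus $E$ is a smooth frame bundle with fiber $S_0\times\sg_1\times\dots\times\sg_m$, and $\dim E=\dim\sg$.

Let $p\in E$ and $U=\om(T_pE)$. A normal lift through $p$ shows that $U$ meets $x+W$. Next, move $p$ in $E$ by varying a single coordinate $v_k$ in a direction $\xi\in\sg_k$. This leaves $t$ and $c_1,\dots,c_k$ fixed. By~\eqref{eq:mc}, with $A$ replaced by $0$, the value of $\om$ on this variation is $\xi$ plus terms of degree greater than $k$. Hence $\gr U\supset\sg$, and equality holds by dimension. So $E$ is $W$-normal.

Now let $E'$ be any $W$-normal frame bundle along $\gamma$. For $p\in E'$ we have $\om(T_pE')\cap W=0$, since the lowest component of a non-zero element of this intersection would lie in $\sg\cap W$. So $\om$ induces injective maps $T_pE'\to\g/W$ whose images contain $x$. The preimages of $x$ form a smooth vector field $X$ on $E'$ with $\om(X)\in x+W$. Its local integral curves are normal lifts, and so $E'\subset E$. As the dimensions agree, $E'$ is open in $E$. This proves part~(1) of Theorem~\ref{thm:main}.

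\subsection{Invariant normalization conditions}\label{ss:inv}
Let $W$ be $S^{(0)}$-invariant. Take a normal lift $g(t)$, $t\in J$, parametrized so that
\begin{equation}\label{eq:frenet}
g^{-1}g'=x+w(t),\qquad w(t)\in W.
\end{equation}
On the principal bundle $B=\{g(t)s\mid t\in J,\ s\in S^{(0)}\}$ formula~\eqref{eq:gauge} gives
\begin{equation}\label{eq:forms}
\om|_B=\underbrace{\Ad s^{-1}(x)\,dt+s^{-1}ds}_{\om_\sg}
+\underbrace{\Ad s^{-1}(w(t))\,dt}_{\om_W}.
\end{equation}
The form $\om_\sg$ is the pull-back of the Maurer--Cartan form of $S$ by the $S^{(0)}$-equivariant local diffeomorphism $g(t)s\mapsto\exp(tx)s$. It is therefore a flat Cartan connection with model $S/S^{(0)}$. The form $\om_W$ is visibly $W$-valued, equivariant and vertical. As $\sg\cap W=0$, both forms are determined by $\om|_B$.

We claim that $B$ is the whole of $E$ over $J$. The space $\om(T_pB)$ is spanned by $\sg^{(0)}$ and by $\om(\om_\sg^{-1}(x))\in x+W$. So $B$ is $W$-normal, and by part~(1) it is an open subset of $E$. Since $g$ was arbitrary, $S^{(0)}$ preserves $E$, and its orbits are open in the fibers. In a given fiber, each connected set $\{v_0\}\times\sg_1\times\dots\times\sg_m$ therefore lies in a single orbit. Right multiplication by $a\in S_0$ replaces $v_0$ by $v_0a$, so the whole fiber is a single orbit. This proves the claim.

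\subsection{Fundamental invariants}\label{ss:fund}
Keep $W$ invariant, and put $X=\om_\sg^{-1}(x)$ and $\kappa=\om_W(X)$. The form $\om_W$ and its covariant derivatives are represented by the functions $X^j\kappa\colon E\to W$, $j\ge0$. The integral curve $g(t)$ of $X$ with $g(0)=p$ satisfies~\eqref{eq:frenet} with $w^{(j)}(0)=X^j\kappa(p)$. The curve $p^{-1}g(t)$ satisfies the same equation, starts at $e$, and projects to $p^{-1}.\gamma$. Hence the $r$-jet of $p^{-1}.\gamma$ at $o$ is a universal smooth function of
\[
\kappa(p),\ X\kappa(p),\ \dots,\ X^{r-1}\kappa(p).
\]
An absolute or relative differential invariant of order $r$ is a $G$-equivariant map on $r$-jets of curves, so its value in the frame $p$ is its value on this jet. It is thus a function of the listed quantities.

Finally, by~\eqref{eq:forms}, $\om_W$ vanishes over the arc covered by a normal lift if and only if $w=0$, that is, $g(t)=p\exp(tx)$ for some $p\in G$. So $\om_W=0$ exactly when $\gamma$ is locally equivalent to $\exp(tx).o$. The proof of Theorem~\ref{thm:main} is complete.\qed

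\section{Example: curves in the projective plane}\label{sec:4}
Let $G=SL(3,\R)$, let $P$ consist of the upper-triangular matrices, and let $e_{ij}$ be the matrix units. The osculating flags of a non-degenerate plane curve form a curve of type $x=e_{21}+e_{32}$. Here $\sg$ is spanned by $x$, $h=e_{11}-e_{33}$ and $y=e_{12}+e_{23}$, and $W=\R e_{13}$. Take $C_1=\R(e_{12}-e_{23})$ and $C_2=\R e_{13}$.

Represent the plane curve by $z(t)\in\R^3$ with $\det(z,z',z'')=1$. Then $z'''=p_1z'+p_0z$, and the lift $\sigma=(z,z',z'')$ has $A=x+p_1e_{23}+p_0e_{13}$. Write $v_0=\diag(\lambda,1,\lambda^{-1})$ and $v_1=\mu y$. The condition of degree $0$ is
\[
(\lambda'/\lambda-\lambda\mu)h+\lambda[x,c_1]=0,
\]
so $\lambda'=\lambda^2\mu$ and $c_1=0$. After substitution, the condition of degree $1$ is
\[
\bigl(\mu'+\tfrac12\lambda\mu^2\bigr)y+\lambda[x,c_2]+\lambda^{-1}p_1e_{23}=0.
\]
Since $2e_{23}=y+[x,e_{13}]$, it says that
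\[
\mu'=-\frac{\lambda\mu^2}{2}-\frac{p_1}{2\lambda},\qquad
c_2=-\frac{p_1}{2\lambda^2}\,e_{13}.
\]
There is no condition in degree $2$. The formulas for $c_1$ and $c_2$ are the equations of $E$, and along a normal lift
\[
g^{-1}g'=\lambda x+\lambda^{-2}\bigl(p_0-\tfrac12p_1'\bigr)e_{13}.
\]
If $\tau'=\lambda$, the two ODEs say that the Schwarzian derivative of $\tau$ equals $-p_1/2$. We recover the classical projective parameter $\tau$ and the cubic form $(p_0-\frac12p_1')\,dt^3$ of the curve~\cite{wil}.

\section{Generalizations and discussion}\label{sec:5}
\subsection{Curves in parabolic geometries}
Subsections~\ref{ss:lifts}--\ref{ss:inv} use the form $\om$ only through its transformation rule~\eqref{eq:gauge} and the identification of tangent spaces of the base with $\g/\pg$. Both are available for any Cartan connection with model $G/P$. The same text therefore proves the version of the theorem for curves in arbitrary parabolic geometries~\cite[Theorem~3]{dz}. That version makes no claim about fundamental invariants.

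\subsection{Comparison with the reduction method}
Both methods rest on the decomposition~\eqref{eq:W}, and both contain an induction on the degree. In the reduction method, each step has to produce a smooth bundle, determine its graded tangent spaces, find a group preserving it, and compute how its structure function transforms. In the invariant case~\cite{dz} also follows a chain of structure groups, which are identified with the stabilizers of the jets of $\gamma_0$. Here the inductive step is one substitution in~\eqref{eq:degk}, and none of these intermediate objects appears.

They are replaced by the fact that $\phi_k$ does not involve $v_k,\dots,v_m$. This fact is used twice: it keeps the system~\eqref{eq:system} explicit and of first order, and it gives $\gr\om(T_pE)=\sg$. The maps $\phi_k$ come from $A$ by differentiation and linear algebra, so the equations of $E$ can be written down without solving any differential equation.

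\end{document}
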